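\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ddiam}{\operatorname{diam}^{*}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{An asymptotic Hirsch bound\\ for 4-polytopes of small dual diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $4$-polytope with $n$ facets has diameter at most $n+O(n^{5/6}\delta^{1/6})$, where $\delta$ is the diameter of its polar. The Hirsch bound therefore holds asymptotically in dimension four whenever $\delta=o(n)$. Two consequences hold for all $4$-polytopes. The constant in Barnette's bound $\frac43n$ from 1974 can be lowered. If the Hirsch bound holds for the finitely many combinatorial types with at most $M$ facets, then it holds for all $4$-polytopes up to a factor $1+O(M^{-1/6})$. The proofs rest on a metric property of convex position: all but $O(n^{4/5})$ facets of a simple $4$-polytope have diameter at most $n/2+O(n^{4/5})$, although a $3$-polytope with $n$ facets can have diameter about $\frac23 n$.
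\end{abstract}

\section{Introduction}

\subsection{Results}
Complete lists of $4$-polytopes make it possible to test conjectures, but they stop early: the classification by Firsching \cite{F20} reaches nine vertices or, dually, nine facets. It is natural to ask what such lists can say about large polytopes. We study this for the Hirsch conjecture, according to which the graph of a $d$-polytope with $n$ facets has diameter at most $n-d$. The conjecture is true for $d=3$, false for large $d$, and open for $d=4$; see Section~\ref{sec:previous}.

Write $\diam(P)$ for the diameter of the graph of $P$, and $P^*$ for the polar of $P$. Let $\Delta(4,n)$ be the largest diameter of a $4$-polytope with $n$ facets. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every $4$-polytope $P$ with $n$ facets and $\delta=\diam(P^*)$ satisfies
\[\diam(P)\le n+C\,n^{5/6}\delta^{1/6}.\]
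\end{theorem}

A graph with $n$ vertices and minimum degree $g$ has diameter at most $3n/g$. Hence:

\begin{corollary}
If $P$ is a $4$-polytope with $n$ facets, each of which has at least $g$ two-dimensional faces, then $\diam(P)\le(1+O(g^{-1/6}))\,n$.
\end{corollary}

The next two theorems need no assumption on the polytope. The first improves the leading constant in the bound of Barnette \cite{B74}. The second bounds $\Delta(4,n)$ for all $n$ in terms of a finite enumeration.

\begin{theorem}\label{thm:barnette}
There is a constant $c>0$ such that $\Delta(4,n)\le(\frac43-c)\,n$ for all $n$.
\end{theorem}

\begin{theorem}\label{thm:finite}
For an integer $M\ge5$, let $\rho_M$ be the largest of the numbers $1$ and $\Delta(4,p)/p$ for $5\le p\le M$. There is a constant $C$ such that, for all $M$ and $n$,
\[\Delta(4,n)\le\bigl(\rho_M+C\,M^{-1/6}\bigr)\,n.\]
\end{theorem}

All three theorems are derived from a statement about facets.

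\begin{theorem}\label{thm:facets}
There is a constant $A\ge1$ such that, in every simple $4$-polytope with $n$ facets, at most $A\,n^{4/5}$ facets have diameter greater than $n/2+A\,n^{4/5}$.
\end{theorem}

The coefficient $1/2$ is optimal. Every facet of the polar of the cyclic $4$-polytope with $n$ vertices is a wedge over an $(n-2)$-gon, and so has diameter at least $\lfloor n/2\rfloor-1$.

We do not settle the Hirsch conjecture in dimension four. Theorem~\ref{thm:main} has an error term, and this term is of order $n$ when $\delta$ is. The constant $c$ that we obtain is tiny, and Theorem~\ref{thm:finite} becomes informative only for values of $M$ far beyond present enumerations. The proofs use convexity, which leaves the following open.

\begin{question}
Does Theorem~\ref{thm:main} hold for all combinatorial $3$-spheres?
\end{question}

\subsection{Methods}
We start from the argument of Larman \cite{L70} and Barnette \cite{B74}. It sorts the vertices of a simple polytope into layers by their distance from one vertex. It then cuts the sequence of layers into windows, each of which can be crossed inside a single facet. In dimension four, crossing a window that meets $N$ facets costs at most $\frac23N$ steps, and each facet meets at most two windows. This gives $\frac43n$.

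We replace $\frac23$ by $\frac12$, in three steps:
\begin{enumerate}
\item Show that most facets can be crossed in about $N/2$ steps (Section~\ref{sec:facets}).
\item Use windows that are spanned by many facets, so that one of these is cheap (Section~\ref{sec:layers}).
\item Treat the layers that meet few facets separately (Section~\ref{sec:bounds}).
\end{enumerate}
The first step is where convexity is essential. A simple $3$-polytope of diameter well above $N/2$ has a polar of large diameter. We show that a convex $4$-polytope has few facets of this kind, using $\varepsilon$-nets in the vertex figures of its polar. Such nets were introduced by Haussler and Welzl \cite{HW87}. We need the following version.

\begin{theorem}[Matou\v{s}ek, Seidel and Welzl \cite{MSW90}; see also \cite{HKSS14}]\label{thm:net}
For every finite set $Y\subset\R^3$ and every $\varepsilon\in(0,1]$ there is a set $R\subseteq Y$ of size $O(1/\varepsilon)$ that meets every open halfspace containing at least $\varepsilon|Y|$ points of $Y$. The implied constant is absolute.
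\end{theorem}

\subsection{Definitions}\label{sec:def}
For standard facts on polytopes we refer to \cite{G03,Z95}. The \emph{dual graph} of a polytope $Q$ has the facets as nodes, two of them being adjacent if they share a ridge. Its diameter is denoted by $\ddiam(Q)=\diam(Q^*)$.

All proofs take place in the polar setting. Let $P$ be a $4$-polytope with $n$ facets. Pulling the vertices of $P^*$ one after the other gives a simplicial $4$-polytope $Q$ with $n$ vertices, whose boundary complex is isomorphic to a subdivision of that of $P^*$; see \cite[Section~5.2]{G03}. Every edge of $P^*$ is an edge of $Q$. Adjacent facets of $Q$ lie in equal or adjacent facets of $P^*$. Therefore
\begin{equation}\label{eq:pull}
\diam(P)\le\ddiam(Q)\qquad\text{and}\qquad\diam(Q)\le\diam(P^*).
\end{equation}
A small perturbation does not change the combinatorial type of $Q$. We thus assume from now on that \emph{$Q$ is a simplicial $4$-polytope with $n$ vertices, no five of which lie in a hyperplane}.

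For each vertex $x$ of $Q$, fix a hyperplane $H_x$ that strictly separates $x$ from the other vertices. For a vertex $y\neq x$, let $\pi_x(y)$ be the point in which the segment $xy$ meets $H_x$. These $n-1$ points are distinct, and their convex hull is the \emph{vertex figure} $Q/x$. It is a simplicial $3$-polytope whose vertices are the points $\pi_x(y)$ with $y$ a neighbor of $x$. Restriction to $H_x$ identifies the affine functions $g$ on $\R^4$ that vanish at $x$ with the affine functions on $H_x$. For such a function, $g(y)$ and $g(\pi_x(y))$ have the same sign.

\subsection{Previous results}\label{sec:previous}
Klee \cite{K64} showed that the largest diameter of a $3$-polytope with $n$ facets is $\lfloor 2n/3\rfloor-1$. Klee and Walkup \cite{KW67} found that the Hirsch bound fails for unbounded polyhedra of dimension four. For polytopes it was disproved by Santos \cite{S12} in dimension $43$, and then in dimension $20$ by Matschke, Santos and Weibel \cite{MSW15}. These constructions start from $5$-dimensional prismatoids, and Santos, Stephen and Thomas \cite{SST12} proved that $4$-dimensional prismatoids cannot be used in this way. Chen and Wiebe \cite{CW26} describe recent work on counterexamples, including a reported disproof of the polynomial Hirsch conjecture.

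On the positive side, Adiprasito and Benedetti \cite{AB14} proved the Hirsch bound for normal flag complexes. Benedetti and Menara \cite{BM26} interpolate between this result and the Larman--Barnette bound for complexes that are close to flag. To our knowledge, Barnette's constant $\frac43$ has remained the best one for general $4$-polytopes. Table~\ref{tab:known} collects results in dimension four, and \cite{KS10} is a survey.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
$4$-polytopes with $n$ facets & largest diameter & source\\\hline\hline
$n=9$ & $5$ & \cite{KW67}\\
$n=11$ & $6$ & \cite{BS11}\\
$n=12$ & $7$ & \cite{BDHS13}\\\hline
all & $\ge\lfloor 3n/4\rfloor-2$ & see \cite{KS10}\\
all & $\le 2n$ & \cite{L70}\\
all & $\le\frac43n$ & \cite{B74}\\
all & $\le(\frac43-c)n$ & Theorem~\ref{thm:barnette}\\\hline
simple, with flag polar & $\le n-4$ & \cite{AB14}\\
polar of diameter $o(n)$ & $\le(1+o(1))n$ & Theorem~\ref{thm:main}
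\end{tabular}
\caption{Diameters in dimension four.}\label{tab:known}
\end{table}

\section{Bounding the diameter of most facets}\label{sec:facets}

We begin in dimension three. Part (a) of the next lemma is Klee's counting argument. Part (b) refines it.

\begin{lemma}\label{lem:planar}
Let $S$ be a simplicial $3$-polytope with $p$ vertices. Then
\begin{enumerate}
\item[(a)] $\ddiam(S)\le(2p-3)/3$;
\item[(b)] $\ddiam(S)\le p/2+3\diam(S)+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual graph $G$ of $S$ is cubic, planar and $3$-connected, and it has $2p-4$ nodes. Choose two triangles at distance $\ell=\ddiam(S)$. Let $L_j$ be the set of triangles at distance $j$ from the first one. For $0<j<\ell$ the set $L_j$ separates the two triangles, so $|L_j|\ge3$. Thus $2p-4\ge2+3(\ell-1)$, which is (a).

Call $j$ \emph{narrow} if $0<j<\ell$ and $|L_j|=3$. Let $j$ be narrow. Each triangle in $L_j$ has a neighbor in $L_{j-1}$. It also has one in $L_{j+1}$, as otherwise the other two triangles would separate $G$. Let $X_j$ consist of $L_0,\dots,L_{j-1}$ and of those triangles in $L_j$ that have two neighbors in $L_{j-1}$. Exactly three edges of $G$ leave $X_j$, one at each triangle of $L_j$. Since $G$ is $3$-edge-connected, both sides of this cut are connected. Hence $X_j$ is a disk bounded by a $3$-cycle $Z_j$ in the graph of $S$. Every vertex of $Z_j$ lies in a triangle of $L_j$, and the disks $X_j$ increase with $j$.

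Let $j\le j'$ be narrow, and suppose that $Z_j$ and $Z_{j'}$ have a common vertex $a$. We claim that
\begin{equation}\label{eq:block}
|L_j|+\dots+|L_{j'}|\ge4(j'-j+1)-12.
\end{equation}
This is clear if $j'-j\le1$, so let $j'-j\ge2$. Put $W=X_{j'}\setminus X_j$, a subset of $L_j\cup\dots\cup L_{j'}$. Let $q$ be the number of vertices that are interior neither to the disk $X_j$ nor to the disk complementary to $X_{j'}$. A triangulated disk with three boundary vertices and $i$ interior vertices has $2i+1$ triangles. It follows that $|W|=2q-6$.

The triangles containing $a$ form a cycle in $G$ that meets both $L_j$ and $L_{j'}$. This cycle contains at least two triangles of $L_i$ for every $j<i<j'$, and these triangles belong to $W$. Together they contain $a$ and at least $2(j'-j-1)$ further vertices. So $q\ge2(j'-j)-1$ and $|W|\ge4(j'-j)-8$, which proves \eqref{eq:block}.

We now cover the narrow indices by disjoint blocks $[j_1,j_1'],\dots,[j_\sigma,j_\sigma']$. Here $j_i$ is the smallest narrow index not yet covered, and $j_i'$ is the largest narrow index whose cycle meets $Z_{j_i}$. The cycles $Z_{j_1},\dots,Z_{j_\sigma}$ are pairwise vertex-disjoint and bound nested disks. Every edge path from the first to the last meets all of them, so $\sigma\le\diam(S)+1$.

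An index $0<j<\ell$ outside the blocks has $|L_j|\ge4$. With \eqref{eq:block} we get $2p-4\ge2+4(\ell-1)-12\sigma$. Hence $\ell\le p/2+3\sigma$, and (b) follows.
\end{proof}

Next we show that few vertex figures of $Q$ have large diameter. The idea is that many vertices $v$ have a partner $u$ which looks almost the same as $v$ from two given neighbors of $v$. Such a partner forces a short path in $Q/v$.

\begin{proposition}\label{prop:figures}
For every integer $h$ with $1\le h\le n$, the number of vertices $v$ of $Q$ with $\diam(Q/v)\ge4h+12$ is $O((n/h)^4)$. The implied constant is absolute.
\end{proposition}

\begin{proof}
Call a set of three vertices \emph{shallow} if some nonzero affine function vanishes on it and is negative on at most $h$ vertices of $Q$. By general position, such a function is nonpositive on at most $h+4$ vertices.

\medskip\noindent
\emph{Claim 1. For every vertex $x$, the neighbors of $x$ can be colored with $r=O(n/h)$ colors so that $\{x,u,v\}$ is shallow whenever $u\ne v$ have the same color.}

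Apply Theorem~\ref{thm:net} with $\varepsilon=h/n$ to the $n-1$ points $\pi_x(y)$ in $H_x$. We obtain a subset $R$ of size $O(n/h)$ that meets every open halfspace containing at least $h$ of these points. After adding at most four of the points, we may assume that $K=\conv R$ is $3$-dimensional. It has at most $2|R|$ facets.

Let $v$ be a neighbor of $x$. If $\pi_x(v)\in R$, give $v$ a color of its own. Otherwise $\pi_x(v)\notin K$, because $\pi_x(v)$ is a vertex of $Q/x$. In this case choose a facet of $K$ whose inequality is violated by $\pi_x(v)$, and use it as the color of $v$. At most $3|R|$ colors occur.

Suppose that $u\ne v$ have the same color, and consider the line through $\pi_x(u)$ and $\pi_x(v)$. The segment between these points misses $K$, since it violates a facet inequality throughout. The rest of the line misses $Q/x$, since both points are vertices of $Q/x$. So the line is disjoint from $K$, and hence lies in a plane of $H_x$ disjoint from $K$. The open side of this plane that does not contain $K$ has no point of $R$. It therefore contains fewer than $h$ of the points $\pi_x(y)$. Take an affine function on $H_x$ that defines the plane and is positive on $K$, and extend it to $\R^4$ with value $0$ at $x$. This function shows that $\{x,u,v\}$ is shallow.

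\medskip\noindent
\emph{Claim 2. Let $x$ and $y$ be neighbors of $v$. If $\{x,u,v\}$ and $\{y,u,v\}$ are shallow for some vertex $u\notin\{x,y,v\}$, then $\pi_v(x)$ and $\pi_v(y)$ have distance at most $2h+5$ in the graph of $Q/v$.}

Let $g$ and $g'$ be the two affine functions, restricted to $H_v$. Let $U$ and $U'$ be the sets of vertices of $Q/v$ with $g\le0$ and with $g'\le0$, respectively. Then $\pi_v(x)\in U$ and $\pi_v(y)\in U'$. Each set has at most $h+3$ elements, as $v$ is not counted. Each induces a connected subgraph, as does the set of vertices of any polytope in a closed halfspace.

Both functions vanish at the point $\pi_v(u)$ of $Q/v$. As $H_v$ is $3$-dimensional, they vanish on a common line through this point. The line contains a boundary point of $Q/v$. A triangle of $Q/v$ containing that boundary point has a vertex in $U$ and a vertex in $U'$. So the distance in question is at most $(h+2)+1+(h+2)$.

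\medskip
For an ordered pair $(x,y)$ of distinct vertices, let $E(x,y)$ be the set of their common neighbors $v$ such that $\pi_v(x)$ and $\pi_v(y)$ have distance at least $2h+6$ in $Q/v$. By the two claims, no two elements of $E(x,y)$ have the same color at $x$ and also the same color at $y$. Hence $|E(x,y)|\le r^2$.

If $\diam(Q/v)\ge4h+12$, then $Q/v$ contains a shortest path $\pi_v(x_0),\dots,\pi_v(x_{4h+12})$. We have $v\in E(x_i,x_j)$ whenever $i\le h+3$ and $j\ge3h+9$, which gives more than $h^2$ pairs. The number of such vertices $v$ is therefore at most $n^2r^2/h^2=O((n/h)^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
The facets of a simple $4$-polytope are polar to the vertex figures of its simplicial polar $Q$. Apply Proposition~\ref{prop:figures} with $h=\lceil n^{4/5}\rceil$. All but $O(n^{4/5})$ vertices $v$ satisfy $\diam(Q/v)\le4h+11$. For these, Lemma~\ref{lem:planar}(b) gives $\ddiam(Q/v)\le n/2+12h+36$.
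\end{proof}

\section{Counting thick layers}\label{sec:layers}

Fix a facet $F_0$ of $Q$. The \emph{layer} $\Lambda_t$ is the set of facets at distance $t$ from $F_0$ in the dual graph. Let $\Lambda_0,\dots,\Lambda_D$ be the nonempty layers. A vertex is \emph{alive at $t$} if it lies in a facet of $\Lambda_t$. The facets containing a given vertex induce a connected subgraph of the dual graph. Hence every vertex is alive on an interval of indices.

\begin{definition}
A \emph{window} is a nonempty interval $J=[s,t]$ of integers contained in $[0,D]$. It has $|J|=t-s+1$ elements. We write
\begin{itemize}
\item $V(J)$ for the set of vertices alive at some element of $J$, and $N(J)=|V(J)|$;
\item $T(J)$ for the set of vertices alive at every element of $J$;
\item $m(t)$ for the number of vertices alive at $t$.
\end{itemize}
Put $B=A+1$, with $A$ as in Theorem~\ref{thm:facets}. The window $J$ is \emph{wide} if $|T(J)|>B\,N(J)^{4/5}$.
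\end{definition}

A window can be studied inside a smaller polytope. Discarding the data not seen by a range of layers is a standard step in diameter bounds; compare \cite{KS10}. We need a form that keeps the polytope bounded.

\begin{lemma}\label{lem:local}
Let $J=[s,t]$ be a window with $s<t$. Then $Q_J=\conv V(J)$ is a simplicial $4$-polytope with $N(J)$ vertices, and every member of $\Lambda_s\cup\dots\cup\Lambda_t$ is a facet of $Q_J$. In the dual graph of $Q_J$, every facet in $\Lambda_s$ has distance at least $t-s$ from every facet in $\Lambda_t$.
\end{lemma}

\begin{proof}
The set $V(J)$ consists of at least five vertices of $Q$, and these are in general position. This gives the first sentence.

For $s\le j<t$, let $Y_j\subset\partial Q$ be the union of the facets in $\Lambda_0,\dots,\Lambda_j$. Its boundary in $\partial Q$ is the union $\Sigma_j$ of the triangles shared by a facet of $\Lambda_j$ and a facet of $\Lambda_{j+1}$. These triangles are faces of $Q_J$, and no triangle occurs for two values of $j$.

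Radial projection from an interior point of $Q_J$ is a homeomorphism $\partial Q_J\to\partial Q$ that fixes all common faces. The relative interior of a facet $F$ of $Q_J$ avoids $\Sigma_j$, so it is mapped either into $Y_j$ or into the complement of $Y_j$. Let $\varphi(F)$ be the number of indices $j$ for which it is mapped into the complement. Two adjacent facets lie on different sides for $j$ only if their common triangle belongs to $\Sigma_j$. So $\varphi$ changes by at most $1$ along an edge of the dual graph. It is $0$ on $\Lambda_s$ and $t-s$ on $\Lambda_t$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $J$ be a window and $N=N(J)$.
\begin{enumerate}
\item[(a)] If $|J|\ge2$, then $|J|\le\Delta(4,N)+1$.
\item[(b)] If $T(J)\ne\emptyset$, then $|J|\le(2N-2)/3$.
\item[(c)] If $J$ is wide, then $|J|\le N/2+B\,N^{4/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N\ge4$, we may assume $|J|\ge2$. Part (a) is immediate from Lemma~\ref{lem:local}.

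Let $J=[s,t]$ and $v\in T(J)$. Then $v$ lies in a facet of $\Lambda_s$ and in a facet of $\Lambda_t$. Paths in the dual graph of $Q_J/v$ are paths in the dual graph of $Q_J$, so
\[|J|-1\le\ddiam(Q_J/v).\]
The figure $Q_J/v$ has at most $N-1$ vertices, and Lemma~\ref{lem:planar}(a) gives (b). If $J$ is wide, then Theorem~\ref{thm:facets}, applied to the polar of $Q_J$, provides some $v\in T(J)$ with $\ddiam(Q_J/v)\le N/2+A\,N^{4/5}$. This gives (c).
\end{proof}

The following lemma is the Larman--Barnette argument, with the number of windows recorded.

\begin{lemma}\label{lem:LB}
Every window $J$ has a partition into windows $J_1,\dots,J_k$ with $T(J_i)\ne\emptyset$ for all $i$, such that
\[|J|\le\tfrac43N(J)-\tfrac23k\qquad\text{and}\qquad k\le\min\{n,\ \diam(Q)+1\}.\]
\end{lemma}

\begin{proof}
Let $J_i$ be the longest initial interval of $J\setminus(J_1\cup\dots\cup J_{i-1})$ with $T(J_i)\ne\emptyset$. By maximality, no vertex is alive at the first elements of two of these windows. In particular $k\le n$, and every vertex belongs to at most two of the sets $V(J_i)$. Summing Lemma~\ref{lem:window}(b) gives the bound on $|J|$.

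Take a shortest edge path from a vertex of $F_0$ to a vertex of a facet in $\Lambda_D$. Consecutive vertices of the path lie in a common facet, so the intervals on which its vertices are alive cover $[0,D]$. The path thus has at least $k$ vertices.
\end{proof}

In particular $\Delta(4,n)\le\frac43n$, by \eqref{eq:pull}.

Given a real number $\theta\ge1$, call an index $t$ \emph{thick} if $m(t)\ge\theta$, and \emph{thin} otherwise. The thick indices obey the Hirsch bound up to a small error.

\begin{proposition}\label{prop:thick}
A window $J$ contains at most $(1+8B\theta^{-1/5})\,N(J)$ thick indices.
\end{proposition}

\begin{proof}
Put $\eta=\theta^{-1/5}$. If $4B\eta>1$, the claim follows from Lemma~\ref{lem:LB}. So assume $4B\eta\le1$. Then $\theta>B^5$, and every window consisting of a single thick index is wide.

We cover the thick indices of $J$ by disjoint wide windows $J_i=[s_i,t_i]$, for $1\le i\le q$. Let $s_i$ be the first thick index of $J$ not yet covered, and let $t_i\in J$ be maximal such that $[s_i,t_i]$ is wide. Put $N_i=N(J_i)$ and $S=N_1+\dots+N_q$. Note that $N_i\ge\theta$.

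For $i<q$, the window $J_i^+=[s_i,t_i+1]$ is not wide. The index $t_i+1$ is either equal to $s_{i+1}$ or thin. In both cases $m(t_i+1)\le N_{i+1}$. Therefore
\[|T(J_i^+)|\le B\,(N_i+N_{i+1})^{4/5}\le B\eta\,(N_i+N_{i+1}).\]
Suppose that a vertex lies in exactly $p\ge3$ of the sets $V(J_i)$. The corresponding values of $i$ are consecutive, and the vertex lies in $T(J_i^+)$ for the $p-2$ inner ones. Hence
\[S\le2N(J)+\sum_{i<q}|T(J_i^+)|\le2N(J)+2B\eta S.\]
By Lemma~\ref{lem:window}(c) we have $|J_i|\le(\frac12+B\eta)N_i$. Since $2B\eta\le\frac12$, we conclude that
\[\sum_{i=1}^q|J_i|\le\Bigl(\frac12+B\eta\Bigr)S\le\frac{1+2B\eta}{1-2B\eta}\,N(J)\le(1+8B\eta)\,N(J).\qedhere\]
\end{proof}

\section{Proving the diameter bounds}\label{sec:bounds}

By \eqref{eq:pull} it is enough to bound $\ddiam(Q)$. Choose $F_0$ so that $D=\ddiam(Q)$. Thin indices are useful because cutting at them duplicates few vertices.

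\begin{lemma}\label{lem:cut}
Let $K_1,\dots,K_q$ be disjoint windows that begin and end with thin indices and together contain all thin indices. Suppose that $|K_i|\le\rho\,N(K_i)+1$ for all $i$, where $\rho\ge1$. Then
\[D+1\le(\rho+8B\theta^{-1/5})(n+2q\theta)+q.\]
\end{lemma}

\begin{proof}
Add the maximal intervals in the complement of the $K_i$ to obtain a partition of $[0,D]$ into windows. The added windows consist of thick indices, so Proposition~\ref{prop:thick} bounds their sizes.

The partition has at most $2q$ pairs of consecutive windows. A vertex that occurs in both windows of such a pair is alive on both sides of the cut between them, and one of these two indices is thin. So each pair shares at most $\theta$ vertices. The numbers $N(\cdot)$ of all windows in the partition therefore add up to at most $n+2q\theta$. Summing the bounds for the individual windows proves the lemma.
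\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J_1,\dots,J_k$ be the partition of $[0,D]$ from Lemma~\ref{lem:LB}. Put
\[x=(k/n)^{1/6}\le1,\qquad\theta=x^{-5}.\]
Then $\theta^{-1/5}=x$, and $k\le k\theta=nx$.

For each $J_i$ that contains a thin index, take the smallest window $K$ containing all thin indices of $J_i$. We have $T(K)\supseteq T(J_i)\ne\emptyset$, so $|K|\le N(K)$ by Lemma~\ref{lem:window}(b). Lemma~\ref{lem:cut}, with $\rho=1$ and $q\le k$, gives
\begin{equation}\label{eq:k}
D\le(1+8Bx)(1+2x)\,n+xn\le(1+C_1x)\,n,\qquad C_1=24B+3.
\end{equation}
By Lemma~\ref{lem:LB} and \eqref{eq:pull} we have $k\le\delta+1\le2\delta$. Thus $D\le n+2C_1n^{5/6}\delta^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barnette}]
Keep the notation of the previous proof. If $C_1x\le\frac16$, then $D\le\frac76n$ by \eqref{eq:k}. Otherwise $k>(6C_1)^{-6}n$, and Lemma~\ref{lem:LB} gives $D\le\frac43n-\frac23(6C_1)^{-6}n$. So $c=\frac23(6C_1)^{-6}$ works in both cases.
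\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The claim is trivial for $n\le M$. For $M<64$ it follows from $\Delta(4,n)\le\frac43n$, provided that $C\ge1$. So let $n>M\ge64$. Put $\varepsilon=M^{-1/6}$ and $\theta=M^{5/6}$. Then $\theta\le M/2$ and $\theta^{-1/5}=\varepsilon$.

We cover the thin indices by disjoint windows $K_i=[s_i,t_i]$, for $1\le i\le q$. Let $s_i$ be the first thin index not yet covered. Let $t_i\ge s_i$ be the last thin index with $N([s_i,t_i])\le M$; it exists because $m(s_i)<M$. By Lemma~\ref{lem:window}(a) we have $|K_i|\le\rho_MN(K_i)+1$.

For $i<q$, the window $[s_i,s_{i+1}]$ has more than $M$ vertices. Two consecutive windows of this kind share only vertices alive at their common thin endpoint. Hence
\[(q-1)M\le n+q\theta\le n+qM/2,\]
and so $q\le4n/M$. In particular $2q\theta\le8\varepsilon n$ and $q\le4\varepsilon n$. Lemma~\ref{lem:cut} and $\rho_M\le\frac43$ now give
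\[D\le(\rho_M+8B\varepsilon)(1+8\varepsilon)\,n+4\varepsilon n\le\bigl(\rho_M+(72B+15)\,\varepsilon\bigr)\,n.\qedhere\]
\end{proof}

\section{Applications}

We record two restrictions on a $4$-polytope that would exceed the Hirsch bound by a constant factor.

\subsection{Counterexamples of bounded size}
In Theorem~\ref{thm:finite}, choose $M=O(\varepsilon^{-6})$ with $CM^{-1/6}\le\varepsilon/2$. If $\Delta(4,n)\ge(1+\varepsilon)n$ for some $n$, then $\rho_M\ge1+\varepsilon/2$. We obtain:

\begin{corollary}
Let $0<\varepsilon<1$. If some $4$-polytope with $n$ facets has diameter at least $(1+\varepsilon)n$, then some $4$-polytope with $p=O(\varepsilon^{-6})$ facets has diameter at least $(1+\varepsilon/2)p$.
\end{corollary}

The combinatorial types with a given number of facets can be enumerated by an algorithm \cite[Section~5.5]{G03}. Theorem~\ref{thm:finite} shows that
\[\rho_M\le\max\Bigl\{1,\ \sup_n\frac{\Delta(4,n)}{n}\Bigr\}\le\rho_M+CM^{-1/6}.\]
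So the number in the middle can, in principle, be computed to any accuracy from classifications like the one in \cite{F20}.

\subsection{Bottlenecks}
A long simple $4$-polytope must have many small separators.

\begin{corollary}
Let $0<\varepsilon<1$, and let $P$ be a simple $4$-polytope with $n$ facets. Suppose that two vertices $u,w$ of $P$ have distance at least $(1+2\varepsilon)n$. Then for at least $\varepsilon n$ values of $t$, the set of vertices at distance $t$ from $u$ is nonempty, meets only $O(\varepsilon^{-5})$ facets, and has only $O(\varepsilon^{-10})$ elements.
\end{corollary}

\begin{proof}
Let $Q=P^*$, and let $F_0$ be the facet corresponding to $u$. Apply Proposition~\ref{prop:thick} to $[0,D]$ with $\theta=(8B/\varepsilon)^5$. At most $(1+\varepsilon)n$ indices are thick, so at least $\varepsilon n$ are thin. The members of a thin layer are faces of the convex hull of fewer than $\theta$ points. By the upper bound theorem there are at most $\theta^2$ of them.
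\end{proof}

\end{document}
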